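\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\xx}{\langle \xi\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fl}{f_{\mathrm{lo}}}
\newcommand{\fh}{f_{\mathrm{hi}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

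\title{Smoothing and Decay for the Vlasov-Poisson-Landau System by Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Deng's two theorems on the two-species Vlasov-Poisson-Landau system near a Maxwellian in $\R^3$, for $-3\le\gamma\le1$: global existence with decay rates, and instantaneous smoothing, uniformly in time. Time-dependent vector fields bound every derivative by a weighted $L^2$ norm at slightly earlier times. The large-time analysis is then needed only at the $L^2$ level, where an explicit compensating function suffices. No pseudo-differential calculus, thirteen-moment system or linear semigroup is used. The argument also removes the extra moment and $L^1$ assumptions from the smoothing theorem.

\paragraph{Keywords} Vlasov-Poisson-Landau system, smoothing, vector fields, time decay.
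\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model and Equation.}
With all physical constants set to one, the densities $F_\pm(t,x,v)$ of ions and electrons in a collisional plasma satisfy, for $x,v\in\R^3$,
\begin{gather*}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
E=-\nabla_x\phi,\qquad -\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv.
\end{gather*}
The Landau operator is
\[
Q(G,H)=\nabla_v\cdot\big((\Phi*G)\nabla_vH-(\Phi*\nabla_vG)H\big),\qquad
\Phi(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),
\]
with $-3\le\gamma\le1$. The potential is called hard if $\gamma+2\ge0$ and soft otherwise.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $m=\mu^{1/2}$, $\m=(m,m)$ and $q=\operatorname{diag}(1,-1)$. Put
\[
A=\nabla_v+\tfrac v2,\qquad A^*=-\nabla_v+\tfrac v2,\qquad\text{so that }\ A^*h=-m^{-1}\nabla_v(mh).
\]
For a pair $g=(g_+,g_-)$ define
\[
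\rho_g=\int(g_+-g_-)m\,dv,\quad j_g=\int v(g_+-g_-)m\,dv,\quad
\phi_g=(-\Delta_x)^{-1}\rho_g,\quad E_g=-\nabla_x\phi_g.
\]
We combine collisions and force into one bilinear operator:
\begin{gather*}
\Gamma_0(g,h)=m^{-1}Q(mg,mh),\qquad \Gamma_\pm(g,h)=\Gamma_0(g_++g_-,h_\pm),\\
B(g,h)=\Gamma(g,h)+qE_g\cdot A^*h.
\end{gather*}
If $F_\pm=\mu+mf_\pm$, the system becomes $(\partial_t+v\cdot\nabla_x)f=B(\m+f,\m+f)$. Writing $Lf=\Gamma(\m,f)+\Gamma(f,\m)$ and $E=E_f$, this is
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=Lf+qE\cdot v\,\m+N,\qquad N=B(f,f),\qquad f|_{t=0}=f_0.
\end{equation}

Global solutions near $\mu$ were constructed by Guo for the Landau equation \cite{G02} and for the Coulomb case of \eqref{eq} on the torus \cite{G12}. The whole space was treated by Strain and Zhu \cite{SZ} and by Wang \cite{W}. For smoothing in the Landau equation without a field, see \cite{CDH,HS}. Deng \cite{D} proved global existence, decay and smoothing for \eqref{eq} with hard and soft potentials. That proof combines high-order macro-micro energy estimates, decay of the linearized semigroup and the Weyl calculus. Our purpose is to prove both theorems of \cite{D} by elementary means.

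\paragraph{Notations.}
The constants $C$, $\lambda>0$, and those implied by $\lesssim$ and $\approx$, may depend on $\gamma$ and on the indices of the norms involved. They never depend on the length of the time interval. Let $\vv=(1+|v|^2)^{1/2}$ and, as in \cite{D},
\[
w=\vv\ \text{ if }\gamma+2\ge0,\qquad w=\vv^{-\gamma}\ \text{ if }\gamma+2<0.
\]

(i) We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2_v$. With $\sigma=\Phi*\mu$, set
\[
|g|_\sigma^2=\int\big(\sigma\nabla_vg\cdot\nabla_v\bar g+\vv^{\gamma+2}|g|^2\big)dv,\qquad
|g|_*=\sup_{|h|_\sigma\le1}|(g,h)|,\qquad |g|_\loc=|m^{1/2}g|_2.
\]
The $L^2_x$ norms of $|g|_2,|g|_\sigma,|g|_*,|g|_\loc$ are denoted by $\|g\|,\|g\|_\sigma,\|g\|_*,\|g\|_\loc$. We also use $Z_1=L^2_vL^1_x$. For $I=(\alpha,\beta)\in\mathbb N^6$ let $D^I=\partial_x^\alpha(-A^*)^\beta$ and
\[
\|g\|_{n,l}^2=\sum_{|I|\le n}\|w^{l-|I|}D^Ig\|^2,\qquad
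\|g\|_{\sigma,n,l}^2=\sum_{|I|\le n}\|w^{l-|I|}D^Ig\|_\sigma^2.
\]
Since $w\ge\vv$, replacing $D^I$ by $\partial_x^\alpha\partial_v^\beta$ in $\|\cdot\|_{n,l}$ gives an equivalent norm.

(ii) Let $\P$ be the orthogonal projection in $L^2_v$ onto
\[
\ker L=\operatorname{span}\{(m,0),\,(0,m),\,v_1\m,\,v_2\m,\,v_3\m,\,|v|^2\m\}.
\]
We split $f$ by means of $\Pi=\mathbf 1_{|D_x|\le1}\P$:
\[
\fl=\Pi f,\qquad \fh=f-\fl.
\]
Every derivative of $\fl$, with any polynomial weight, is bounded in $L^2_xL^2_v$ by $C\|\fl\|$ and in $L^\infty_xL^2_v$ by $C\|\nabla_x\fl\|$. The odd part of $f$ is $f^o=\frac12(f_+-f_-)(1,-1)$.

(iii) The energies and the dissipation are
\begin{gather*}
\E_{n,l}=\|f\|_{n,l}^2+\|E\|^2,\qquad
\E^h_{n,l}=\|\fh\|_{n,l}^2+\|\nabla_x\fl\|^2+\|E\|^2,\\
\D=\|\fh\|_\sigma^2+\|\nabla_x\fl\|^2+\|E\|^2.
\end{gather*}
Thus $\E_{n,l}\approx\E^h_{n,l}+\|\fl\|^2$. For $n\ge1$, the Poisson equation gives
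\[
\E^h_{n,l}\approx\|E\|_{H^n}^2+\sum_{1\le|\alpha|\le n}\|\partial_x^\alpha\P f\|^2+\|(\I-\P)f\|_{n,l}^2.
\]
So $\E_{n,l}$ and $\E^h_{n,l}$ are equivalent to the functionals of \cite{D} without time weights. By a \emph{solution} we mean a distributional solution of \eqref{eq} such that, on bounded time intervals, $\E_{3,3}$ is bounded and $\sum_{|\alpha|\le2}\|\partial_x^\alpha f\|_\sigma^2$ is integrable. This class contains the solutions of \cite{D}.

\paragraph{Main results.}
In both theorems the constants may also depend on an upper bound for the norm of the data that appears on the right-hand side.

\begin{Thm}\label{main1}
There is $\epsilon_*=\epsilon_*(\gamma)>0$ such that, if $\E_{3,3}(0)\le\epsilon_*^2$, then \eqref{eq} has a unique global solution. If $F_\pm\ge0$ at $t=0$, then $F_\pm\ge0$ for all $t$. Moreover:

(1) For $l\ge K\ge3$,
\begin{equation}\label{bound}
\sup_{t\ge0}\E_{K,l}(t)\lesssim\E_{K,l}(0).
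\end{equation}

(2) Let $l_0\ge K\ge3$. For soft potentials take any $p\in(0,1)$ and $l_1=\frac{5(\gamma+2)}{4(1-p)\gamma}$. For hard potentials take $p=1$ and $l_1=0$. If
\[
\epsilon_0=\E_{K,l_0+l_1}(0)^{1/2}+\|f_0\|_{Z_1}+\|E(0)\|_{L^1}
\]
is finite, then
\begin{equation}\label{decay}
\E_{K,l_0}(t)\lesssim\epsilon_0^2(1+t)^{-3/2},\qquad
\E^h_{K,l_0}(t)\lesssim\epsilon_0^2(1+t)^{-3/2-p}.
\end{equation}
\end{Thm}

This contains \cite[Theorem 1.1]{D}, whose estimate $X(t)\lesssim\epsilon_0^2$ consists of \eqref{decay} and of \eqref{bound} with $l=l_0+l_1$. The smallness of $\epsilon_0$, the velocity weight in the $Z_1$ norm and the further lower bound on $l_0$ assumed there are not needed.

\begin{Thm}\label{main2}
Let $f$ be the solution of Theorem \ref{main1}. For all integers $K,k\ge0$, all $l\ge0$ and all $\tau>0$,
\begin{equation}\label{smooth}
\sup_{t\ge\tau}\big(\|\partial_t^kf\|_{K,l-5k}^2+\|\partial_t^kE\|^2\big)\le C_{\tau,K,l,k}\,\E_{0,l}(0).
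\end{equation}
In particular $f$ is smooth for $t>0$. If $\|w^lf_0\|<\infty$ for every $l$, then $f\in C^\infty(\R^+_t;C^\infty(\R^3_x;\mathscr S(\R^3_v)))$.
\end{Thm}

This contains \cite[Theorem 1.2]{D}. Since $\E_{0,l}(0)\le\E_{3,l}(0)$, the case $k=0$ gives the first estimate of that theorem. When all moments of $f_0$ are finite, $l$ is arbitrary and we obtain the second one, on time derivatives. The constants are uniform up to $T=\infty$, which is part (2) of that theorem without its additional hypothesis. The assumption made there for $\gamma+2\le0$, that all moments of the solution stay bounded, is also removed.

We now describe the proof and its sources. For a function $a(t)$, consider
\[
Z=a(t)\partial_{x_i}-a'(t)A_i^*.
\]
This operator generates the passage to a frame displaced by $a(t)$ in the direction $x_i$. It satisfies the exact Leibniz rule for $B$. Its commutator with the transport operator is the inertial force $-a''A_i^*$, which has the same form as the electric force and costs one power of $w$, like the other commutator terms. The choices $a=1,t$ propagate regularity, and the choices $a=t^2,t^3$ create it.

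These vector fields are not new. Following an idea of Cao, Li and Xu \cite{CLX1}, pairs of them were introduced by Chen, Li and Xu \cite{CLX2} for the Boltzmann equation. The version with $A^*$, and its Leibniz rule for $\Gamma_0$, appear in the work of Xu and Xu \cite{XX} on the Landau equation. See \cite{CXX} for soft potentials, and \cite{CLN} for the case $a=t$ in the presence of a field. These are the works closest to Section \ref{sec4}.

The second simplification is to prove smoothing \emph{before} global existence. Applied to $\fh$, it controls $\E^h_{K,l}(t)$ by $\sup_{[t-1,t]}\E^h_{0,l}$. Hence no derivative has to be estimated globally in time. At the $L^2$ level we use a compensating function in the sense of Kawashima \cite{K}. Ours is a finite-rank truncation of $\nabla_v$, a variant of the mixed term $(\nabla_xf,\nabla_vf)$ of \cite{MN}. We also use Guo's weight $e^{\pm\phi}$ \cite{G12}, Wang's observation that $f_+-f_-$ decays fast \cite{W}, Schonbek's Fourier splitting \cite{Sch}, and the velocity splitting of \cite{S}.

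Section \ref{sec2} proves the collision estimates and the basic energy inequality. Section \ref{sec3} gives the global $L^2$ bounds and Section \ref{sec4} the short-time regularity. The two theorems are proved in Section \ref{sec5}. The Appendix constructs local solutions. No result of \cite{D} is used.

\section{Preliminaries}\label{sec2}

We quote two classical facts about the collision operator \cite{G02,G12}.
\begin{itemize}
\item The matrix $\sigma(v)$ acts on $v$ as a scalar $\approx\vv^\gamma$, and on $v^\perp$ as a scalar $\approx\vv^{\gamma+2}$.
\item $L$ is symmetric and nonpositive, $(Lh,h)=0$ only if $h=\P h$, and $\P\Gamma(f,f)=0$.
\end{itemize}
The first gives $\sigma\gtrsim\vv^\gamma I$ and $|\sigma^{1/2}Ak|_2+|\sigma^{1/2}A^*k|_2\lesssim|k|_\sigma$. The next lemma is known, see \cite{G02,SZ,W}. We include a proof that covers all $\gamma$.

\begin{Lem}\label{coll}
Let $l\in\R$.

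(i) We have $|w^l\Gamma_0(g,h)|_*\lesssim|g|_\loc|w^lh|_\sigma$ and $|w^lA^*h|_*\lesssim\min\{|w^{l+1}h|_2,|w^{l+1}h|_\sigma\}$. Consequently
\begin{equation}\label{Best}
|w^lB(g,h)|_*\lesssim[g]\,|w^{l+1}h|_\sigma,\qquad\text{where }[g]=|g|_\loc+|E_g|.
\end{equation}

(ii) There are $\lambda,\delta_0>0$, depending only on $\gamma$, such that for $|g|_\loc\le\delta_0$,
\[
-(\Gamma_0(2m+g,h),w^{2l}h)\ge\lambda|w^lh|_\sigma^2-C_l|h|_\loc^2.
\]

(iii) We have $-(Lh,h)\ge\lambda|(\I-\P)h|_\sigma^2$.
\end{Lem}

\begin{proof}
Put $\sigma_g=\Phi*(mg)$, $c_g=(\div\Phi)*(mg)$, $\theta=\nabla_v\log w^l$ and $k=w^lh$. The definition of $Q$ gives
\begin{equation}\label{rep}
w^l\Gamma_0(g,h)=(A^*+\theta)\cdot\big(\sigma_g(A^*+\theta)k+c_gk\big).
\end{equation}
We claim that, for all vectors $X,Y$,
\begin{equation}\label{coef}
|\sigma_gX\cdot Y|\lesssim|g|_\loc|\sigma^{1/2}X||\sigma^{1/2}Y|,\qquad
|\vv^{-\gamma/2}c_gk|_2\lesssim|g|_\loc|k|_\sigma.
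\end{equation}
Since $\Phi(v-v_*)v\cdot v=\Phi(v-v_*)v_*\cdot v_*$, splitting $X$ along $v$ and $v^\perp$ gives
\[
\Phi(v-v_*)X\cdot X\lesssim|v-v_*|^{\gamma+2}\langle v_*\rangle^2\vv^{-\gamma-2}\,\sigma(v)X\cdot X.
\]
As $2(\gamma+2)>-3$, the Cauchy-Schwarz inequality gives
\[
\int|v-v_*|^{\gamma+2}\langle v_*\rangle^2|mg|(v_*)\,dv_*\lesssim\vv^{\gamma+2}|g|_\loc.
\]
This proves the first claim, because $\Phi\ge0$. Next, $\div\Phi(z)=-2|z|^\gamma z$, so
\[
|c_g|\lesssim\vv^{\gamma+1}|g|_\loc+m^{1/4}\psi,\qquad \psi=(|z|^{-2}\mathbf 1_{|z|\le1})*|m^{1/2}g|.
\]
The kernel lies in $L^{6/5}$, so $|\psi|_{L^3}\lesssim|g|_\loc$. Also $|\vv^{-\gamma/2}m^{1/4}k|_{L^6}\lesssim|k|_\sigma$ by Sobolev's inequality. The second claim follows from H\"older's inequality.

(i) We have $|\sigma^{1/2}\theta|\le C_l\vv^{\gamma/2}$, so the bound on $\Gamma_0$ follows from \eqref{rep} and \eqref{coef}. Moreover $w^lA^*h=(A^*+\theta)k$ has dual norm $\lesssim|\vv^{-\gamma/2}k|_2$, and $\vv^{-\gamma/2}\le w\min\{1,\vv^{\gamma/2+1}\}$.

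(ii) By \eqref{coef}, deleting $\theta$ from \eqref{rep} changes the pairing with $k$ by at most $C_l|g|_\loc|k|_\sigma|\vv^{\gamma/2}k|_2$. We apply this to $2m+g$. Next, $|(\Gamma_0(g,k),k)|\le C|g|_\loc|k|_\sigma^2$ with $C$ independent of $l$. Since $c_m=-\sigma v=-\Phi*(v\mu)$ has divergence $O(\vv^{\gamma+1})$,
\[
-(\Gamma_0(m,k),k)=\int\sigma Ak\cdot Ak\,dv\ge\lambda|k|_\sigma^2-C|\vv^{(\gamma+1)/2}k|_2^2.
\]
To conclude, use $|\vv^{(\gamma+1)/2}k|_2\le\eta|k|_\sigma+C_{\eta,l}|h|_\loc$ with $\eta$ small.

(iii) By (i) and (ii), the form $-(Lh,h)$ is bounded for $|\cdot|_\sigma$ and is at least $\lambda|h|_\sigma^2-C|h|_\loc^2$. Suppose that $\P h_n=0$, $|h_n|_\sigma=1$ and $(Lh_n,h_n)\to0$. By Rellich's theorem, a subsequence converges weakly for $|\cdot|_\sigma$ and strongly for $|\cdot|_\loc$. Its limit satisfies $\P h=0$ and $(Lh,h)=0$, so $h=0$. This contradicts the lower bound.
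\end{proof}

Throughout, $\delta\in(0,1)$ is a small constant that depends only on $\gamma$. We call $g$ \emph{admissible} on a time interval if
\[
\|g\|_{3,3}^2+\|E_g\|^2\le\delta^2,\qquad\partial_t\rho_g+\nabla_x\cdot j_g=0.
\]
Solutions satisfy the second condition, because each component of $B$ is orthogonal to $m$. We call $g$ \emph{regular} if it is $C^1$ in time for every norm $\|\cdot\|_{n,l}$ and $E_g$ is $C^1$ in time with values in $L^2$. For admissible $g$, the inequality $\|u\|_{L^\infty}^2\lesssim\|\nabla u\|\|\nabla^2u\|$ gives $\|\phi_g\|_{L^\infty}\lesssim\delta$ and
\begin{equation}\label{nu}
\nu_g:=\|\partial_t\phi_g\|_{L^\infty}+\|E_g\|_{L^\infty}\lesssim\|g^o\|^{1/2}\|\nabla_xg\|^{1/2}\lesssim\delta.
\end{equation}
Define
\[
\T_gh=\partial_th+v\cdot\nabla_xh-B(\m+g,h),\qquad W_l(h)=\|e^{q\phi_g/2}w^lh\|^2\approx\|w^lh\|^2.
\]

\begin{Lem}\label{energy}
If $g$ is admissible, $h$ is regular and $l\in\R$, then
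\begin{equation}\label{en}
\frac d{dt}W_l(h)+\lambda\|w^lh\|_\sigma^2\lesssim\nu_gW_l(h)+\|h\|_\loc^2+\|w^l\T_gh\|_*^2.
\end{equation}
\end{Lem}

\begin{proof}
Multiply $\T_gh$ by $2e^{q\phi_g}w^{2l}h$ and integrate. The term $-\frac12qE_g\cdot v\,h$ in $\T_gh$ cancels the term produced when $v\cdot\nabla_x$ falls on $e^{q\phi_g}$. With $\theta=\nabla_v\log w^l$, we are left with
\begin{align*}
\frac d{dt}W_l(h)={}&\iint q(\partial_t\phi_g+2E_g\cdot\theta)e^{q\phi_g}w^{2l}h\cdot h\,dv\,dx\\
&+2\int\big(\Gamma(\m+g,h)+\T_gh,\,e^{q\phi_g}w^{2l}h\big)dx.
\end{align*}
Since $\sup_x|g|_\loc\lesssim\delta$, Lemma \ref{coll}(ii) applies to each component. Young's inequality finishes the proof.
\end{proof}

All decay rates will come from the following comparison lemma.

\begin{Lem}\label{ode}
Let $0\le\varrho\le1$, $s>0$ and $\Theta\ge0$. Suppose that $y,d,b\ge0$ satisfy $\int b\,dt\lesssim1$ and
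\[
y'+\lambda d\lesssim by+\Theta(1+t)^{-s-\varrho},\qquad
y\lesssim R^\varrho d+\Theta R^{-s}\quad\text{for all }1\le R\le1+t.
\]
Then $y\lesssim(y(0)+\Theta)(1+t)^{-s}$.
\end{Lem}

\begin{proof}
Take $R=1+\kappa t$ with $0<\kappa\le1$. Then $\tilde y=y\exp(-C\int_0^tb)\approx y$ satisfies $\tilde y'+\lambda'R^{-\varrho}\tilde y\le C\Theta R^{-s-\varrho}$, with $\lambda'>0$ independent of $\kappa$. If $s\kappa\le\lambda'/2$, a large multiple of $(y(0)+\Theta)R^{-s}$ is a supersolution.
\end{proof}

To check its second hypothesis we will often split the velocities at $\vv=R$. Since $\vv^{\gamma+2}\ge\vv^{-1}$, this gives
\begin{equation}\label{split}
|k|_2^2\le R|k|_\sigma^2+R^{-6}|w^3k|_2^2\qquad(R\ge1).
\end{equation}

\section{Macroscopic Estimate}\label{sec3}

In this section $f$ is a regular admissible solution on $[0,T]$. Take the Fourier transform in $x$ and set
\[
u=\hat f,\quad u^\perp=(\I-\P)u,\quad\omega=\frac\xi{|\xi|},\quad V=v\cdot\omega,\quad\chi=Vq\m,\quad r=\frac{|\xi|}{\xx}.
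\]
Write $\hat E=\e\,\omega$. Since $\P\chi=0$, we have $\jj:=(u,\chi)=(u^\perp,\chi)$. The system becomes
\begin{equation}\label{four}
\partial_tu+i|\xi|Vu=Lu+\e\chi+\hat N,\qquad\partial_t\e=-\jj,\qquad(u,q\m)=i|\xi|\e.
\end{equation}
Exchanging the two species commutes with $L$ and $\P$, and $\chi$ is odd. Hence $(u^o,\e)$ also solves \eqref{four}, with source $\hat N^o$. Note also that
\[
\D\approx\int\big(|u^\perp|_\sigma^2+|\e|^2+r^2|\P u|_2^2\big)d\xi.
\]

\begin{Lem}\label{macro}
There are quadratic forms $\F(u,\e)$ and $\G(u)$, depending on $\xi$, with
\[
\big|\F-|u|_2^2-|\e|^2\big|\le\tfrac14\big(|u^\perp|_2^2+|\e|^2\big),\qquad|\G|\le\tfrac14|u|_2^2,
\]
such that solutions of \eqref{four} satisfy
\begin{align}
\partial_t\F+\lambda\big(|u^\perp|_\sigma^2+\xx^2|\e|^2\big)&\le C|\hat N|_*^2+2\Re(\hat N,\P u),\label{F}\\
\partial_t(\F-\G)+\lambda\big(|u^\perp|_\sigma^2+|\e|^2+r^2|\P u|_2^2\big)&\le C|\hat N|_*^2+2\Re(\hat N,\P u).\label{G}
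\end{align}
\end{Lem}

\begin{proof}
By Lemma \ref{coll}(iii),
\[
\partial_t(|u|_2^2+|\e|^2)+\lambda|u^\perp|_\sigma^2\le C|\hat N|_*^2+2\Re(\hat N,\P u).
\]
We have $|\chi|_2^2=2$ and $(V\P u,\chi)=(u,q\m)=i|\xi|\e$. Therefore
\[
\partial_t\jj=(2+|\xi|^2)\e+(Lu^\perp-i|\xi|Vu^\perp+\hat N,\chi),
\]
and so $\partial_t\Re(\jj\bar\e)\ge\frac12\xx^2|\e|^2-C(|u^\perp|_\sigma^2+|\hat N|_*^2)$. This gives \eqref{F} for
\[
\F=|u|_2^2+|\e|^2-\eta_1\Re(\jj\bar\e),\qquad\eta_1\text{ small}.
\]

Let $\P_3$ be the orthogonal projection onto the pairs whose components are $m$ times a polynomial of degree at most three. The operator
\[
M=\P_3(\omega\cdot\nabla_v)\P_3
\]
is skew-adjoint and has finite rank. For $\zeta\in\ker L$ we have $M\zeta=\omega\cdot\nabla_v\zeta$, hence
\[
-2\Re(V\zeta,M\zeta)=-\int V\,\omega\cdot\nabla_v|\zeta|^2\,dv=|\zeta|_2^2.
\]
Taking $\zeta=\P u$, we obtain
\begin{align*}
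\partial_t(u,iMu)&=-2|\xi|\Re(Vu,Mu)+2\Re(Lu^\perp+\e\chi+\hat N,iMu)\\
&\ge|\xi||\P u|_2^2-C\big(\xx|u^\perp|_\sigma+|\e|+|\hat N|_*\big)\big(|\P u|_2+|u^\perp|_\sigma\big).
\end{align*}
After multiplication by $r/\xx$, the right side is at least $\frac12r^2|\P u|_2^2-C(|u^\perp|_\sigma^2+|\e|^2+|\hat N|_*^2)$. So \eqref{G} holds for $\G=\eta_2r\xx^{-1}(u,iMu)$ with $\eta_2$ small.
\end{proof}

Next we bound the source terms.

\begin{Lem}\label{source}
(i) We have $|\P N|_2\lesssim|E||f|_\loc$, $\P N^o=0$, and
\begin{gather*}
\|N\|_*\lesssim\|f\|_{2,0}\D^{1/2}+\delta\|E\|\lesssim\delta\D^{1/2},\qquad\int|(N,\P f)|\,dx\lesssim\delta\D,\\
\|N^o\|_*\lesssim\delta(\|f^o\|_\sigma+\|E\|),\qquad\int|N|_*\,dx\lesssim\delta\D^{1/2}+\|f\|^2.
\end{gather*}

(ii) Let $\Y=\|\fh\|_\loc^2+\|\nabla_x\fl\|^2+\|E\|^2$. Then
\begin{equation}\label{hi}
\T_f\fh=B(\fh,\m+\fl)+\mathcal R,\qquad\|w^lD^I\mathcal R\|_*^2\lesssim\Y\quad\text{for all }I,l.
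\end{equation}
In particular $\|w^l\T_f\fh\|_*^2\lesssim\Y\lesssim\min\{\D,\E^h_{0,l}\}$.
\end{Lem}

\begin{proof}
(i) The first bound holds because $\P\Gamma(f,f)=0$. The odd part of $\ker L$ is spanned by $q\m$, and $(N,q\m)=0$, so $\P N^o=0$. By Lemma \ref{coll}(i),
\[
|N|_*\lesssim|f|_\loc\big(|\fh|_\sigma+|\fl|_2\big)+|E||wf|_2,\qquad
|N^o|_*\lesssim|f|_\loc|f^o|_\sigma+|E||wf|_2.
\]
The second inequality uses that the odd part of $\Gamma(f,f)$ is $\Gamma(f,f^o)$. Also
\[
|(N,\P f)|\lesssim|E||f|_\loc\big(|\fh|_\sigma+|\fl|_2\big).
\]
The $L^2_x$ bounds and the bound on $(N,\P f)$ now follow from
\[
\sup_x|f|_\loc\lesssim\|f\|_{2,0},\qquad\sup_x|wf|_2\lesssim\delta,\qquad\sup_x|\fl|_2\lesssim\|\nabla_x\fl\|.
\]
The last bound follows from the Cauchy-Schwarz inequality in $x$.

(ii) We have $L\fl=0$ and $\partial_t\fl=\Pi(N-v\cdot\nabla_xf)$. Expanding $B(\m+f,\m+f)$ gives \eqref{hi} with
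\[
\mathcal R=qE_{\fl}\cdot v\,\m+B(\fl,\fl)-v\cdot\nabla_x\fl+\Pi(v\cdot\nabla_xf-N),\qquad E_{\fl}=\mathbf 1_{|D_x|\le1}E.
\]
Each term has bounded frequencies in $x$ and is rapidly decreasing in $v$, together with all derivatives. Up to a constant, the four terms are bounded respectively by $\|E\|$, $\delta(\|\nabla_x\fl\|+\|E\|)$, $\|\nabla_x\fl\|$ and $\|\nabla_x\fl\|+\|\fh\|_\loc+\delta\|E\|$. The final statement follows from \eqref{Best}.
\end{proof}

\begin{Prop}\label{L2}
For $l\ge0$ and $0\le t\le T$,
\begin{gather}
\E_{0,l}(t)+\int_0^t\D\lesssim\E_{0,l}(0),\label{L2a}\\
\|f^o(t)\|^2+\|E(t)\|^2\lesssim(1+t)^{-6}\E_{0,3}(0),\qquad\int_0^t\nu_f\lesssim\delta.\label{L2b}
\end{gather}
\end{Prop}

\begin{proof}
Let $Y_0=\int(\F-\G)\,d\xi\approx\E_{0,0}$. By \eqref{G} and Lemma \ref{source}(i), for $\delta$ small,
\begin{equation}\label{Y0}
Y_0'+\lambda\D\le0.
\end{equation}
This is \eqref{L2a} for $l=0$.

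Now apply \eqref{F} to $(u^o,\e)$. Since $\P N^o=0$ and $|\P u^o|_2\approx|\xi||\e|$, the quantity $Y^o=\int\F(u^o,\e)\,d\xi\approx\|f^o\|^2+\|E\|^2$ satisfies
\[
(Y^o)'+\lambda\big(\|f^o\|_\sigma^2+\|E\|^2\big)\le0.
\]
By \eqref{split} and Lemma \ref{ode} with $\varrho=1$, $s=6$, we get $Y^o\lesssim(1+t)^{-6}\sup_{[0,T]}\E_{0,3}$. Hence $\nu_f\lesssim\delta(1+t)^{-3/2}$ by \eqref{nu}.

Finally, \eqref{en} and Lemma \ref{source}(ii) give
\begin{equation}\label{Wl}
\frac d{dt}W_l(\fh)+\lambda\|w^l\fh\|_\sigma^2\lesssim\nu_fW_l(\fh)+\D.
\end{equation}
Gronwall's inequality yields \eqref{L2a}. Its case $l=3$ completes \eqref{L2b}.
\end{proof}

\section{Regularity}\label{sec4}

Let $0\le t\le1$, and let $(a_1,a_2)$ be either $(1,t)$ or $(t^2,t^3)$. Consider the six commuting operators
\[
Z_{k,i}=a_k(t)\partial_{x_i}-a_k'(t)A_i^*\qquad(k=1,2,\ i=1,2,3),
\]
and their products $Z^I$, $I\in\mathbb N^6$. Each $Z^I$ is a combination, with bounded coefficients, of the $D^{I'}$ with $|I'|=|I|$. The converse holds wherever $a_1a_2'-a_1'a_2$ is bounded below. This determinant is $1$ for the first pair and $t^4$ for the second. The basic identities are
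\begin{equation}\label{key}
[\partial_t+v\cdot\nabla_x,Z_{k,i}]=-a_k''A_i^*,\qquad ZB(g,h)=B(Zg,h)+B(g,Zh).
\end{equation}
The first is a direct computation. For $\Gamma$, the second expresses the translation invariance of $Q$, since $A^*h=-m^{-1}\nabla_v(mh)$. For the force term it holds because $Z$ commutes with $A^*$ and $E_{A_i^*g}=0$.

Fix $l\ge0$ and set
\[
y_n(h)=\sum_{|I|=n}W_{l-n}(Z^Ih),\qquad d_n(h)=\sum_{|I|=n}\|w^{l-n}Z^Ih\|_\sigma^2.
\]

\begin{Lem}\label{comm}
Let $g,h$ be regular, with $g$ admissible. For $n\ge1$,
\begin{align*}
\frac d{dt}y_n(h)+\lambda d_n(h)\lesssim{}&y_n(h)+\big(1+\|g\|_{n-1,0}^2\big)\|h\|_{\sigma,n-1,l}^2\\
&+\mathbf 1_{n\ge4}\,y_n(g)\|h\|_{\sigma,2,l}^2+\sum_{|I|=n}\|w^{l-n}Z^I\T_gh\|_*^2.
\end{align*}
\end{Lem}

\begin{proof}
We apply \eqref{en} to $Z^Ih$ with weight $w^{l-n}$. It remains to bound $\|w^{l-n}[\T_g,Z^I]h\|_*$. By \eqref{key}, the commutator is a combination, with bounded coefficients, of the terms
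\[
A_i^*Z^{I-J}h\quad(|J|=1),\qquad B\big(Z^J(\m+g),Z^{I-J}h\big)\quad(0\ne J\le I).
\]
By Lemma \ref{coll}(i), at each point $x$ the weighted dual norm of such a term is
\[
\lesssim\big(1+[Z^Jg]\big)\,|w^{l-n+1}Z^{I-J}h|_\sigma.
\]
The summand $1$ contributes $\|h\|_{\sigma,n-1,l}$. For the summand $[Z^Jg]$, we estimate the product in
\[
L^\infty_x\times L^2_x\ \text{ if }|J|=1,\qquad L^4_x\times L^4_x\ \text{ if }|J|=2,\qquad L^2_x\times L^\infty_x\ \text{ if }|J|\ge3.
\]
After Sobolev embedding, $h$ carries at most $n-1$ derivatives in each case, so its factor is $\lesssim\|h\|_{\sigma,n-1,l}$. The factor of $g$ is $\lesssim\delta$ if $|J|\le3$, and $\lesssim\|g\|_{n-1,0}$ if $4\le|J|<n$. If $J=I$ and $n\ge4$, the factor of $h$ is $\lesssim\|h\|_{\sigma,2,l}$. In that case the factor of $g$ is $\lesssim y_n(g)^{1/2}+\|g\|_{n-1,0}$, because $\|\nabla_x^nE_g\|\lesssim\|\nabla_x^{n-1}\rho_g\|$.
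\end{proof}

\begin{Prop}\label{short}
Let $f$ be a regular admissible solution on $[t_0,t_1]$, where $t_1-t_0\le1$. Let $n\ge0$, $l\ge0$ and $H=\sup_{[t_0,t_1]}\E^h_{0,l}$. Then, for $0<\tau\le t_1-t_0$,
\begin{align}
\sup_{[t_0,t_1]}\E^h_{n,l}+\int_{t_0}^{t_1}\|\fh\|_{\sigma,n,l}^2\,dt&\le C\big(H+\E^h_{n,l}(t_0)\big),\label{prop}\\
\sup_{[t_0+\tau,t_1]}\E^h_{n,l}+\int_{t_0+\tau}^{t_1}\|\fh\|_{\sigma,n,l}^2\,dt&\le C_\tau H.\label{gain}
\end{align}
The constants depend on $n,l$ and on an upper bound for $H+\E^h_{n,l}(t_0)$ in \eqref{prop}, or for $H$ in \eqref{gain}.
\end{Prop}

\begin{proof}
We use induction on $n$. For $n=0$, integrate \eqref{en} and use Lemma \ref{source}(ii).

Let $n\ge1$ and $h=\fh$. By \eqref{hi}, \eqref{key} and \eqref{Best}, for $|I|=n$,
\[
\|w^{l-n}Z^I\T_fh\|_*^2\lesssim H+\sum_{J\le I}\big\|[Z^Jh]\big\|_{L^2_x}^2\lesssim H+\|h\|_{n-1,l}^2+y_n(h).
\]
Also $\|f\|_{n-1,0}\lesssim1+\|h\|_{n-1,l}$ and $y_n(f)\lesssim1+y_n(h)$. So Lemma \ref{comm} gives
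\begin{align*}
\frac d{dt}y_n(h)+\lambda d_n(h)\lesssim{}&\big(1+\|h\|_{\sigma,n-1,l}^2\big)y_n(h)\\
&+\big(1+\|h\|_{n-1,l}^2\big)\|h\|_{\sigma,n-1,l}^2+\|h\|_{n-1,l}^2+H.
\end{align*}
This inequality is linear in $y_n(h)$, and the induction hypothesis bounds the time integrals of its coefficient and of its source.

For \eqref{prop}, use the pair $(1,t)$ with the origin of time at $t_0$, and apply Gronwall's inequality. For \eqref{gain}, use the pair $(t^2,t^3)$ with the origin of time at $t_0+\tau/2$, and the induction hypothesis for $\tau/2$. Now $y_n(h)$ vanishes initially, so Gronwall's inequality gives $\sup y_n(h)+\int d_n(h)\le C_\tau H$. On $[t_0+\tau,t_1]$ the determinant is at least $(\tau/2)^4$, so the $Z^I$ control the $D^I$.
\end{proof}

\section{Global Existence}\label{sec5}

Let $f$ be a regular admissible solution on $[0,T]$. Combine \eqref{L2a} with Proposition \ref{short}, applied on $[0,t]$ if $t\le1$ and on $[t-1,t]$ otherwise. For $n,l\ge0$ we get
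\begin{equation}\label{apriori}
\sup_{[0,T]}\E_{n,l}\lesssim\E_{n,l}(0),\qquad\sup_{[\tau,T]}\E_{n,l}\le C_\tau\E_{0,l}(0).
\end{equation}
In particular $\E_{3,3}(t)\le C_0\E_{3,3}(0)$, with $C_0\ge1$ depending only on $\gamma$. Let $\delta_1,T_1$ be as in Lemma \ref{local}. If the data are regular and $C_0\E_{3,3}(0)\le\delta_1^2$, that lemma can be applied at the times $0,T_1,2T_1,\dots$ in turn. This gives a global regular admissible solution.

\begin{Prop}\label{rates}
A global regular admissible solution satisfies \eqref{decay}.
\end{Prop}

\begin{proof}
For $k=0,1$, let
\[
Y_k=\int r^{2k}(\F-\G)\,d\xi,\qquad\D_k=\int r^{2k}\big(|u^\perp|_\sigma^2+|\e|^2+r^2|\P u|_2^2\big)d\xi.
\]

{\bf Step 1. Decay of $f$.}
Fix $T<\infty$ and let $\Lambda$ be the essential supremum of $\F$ over $[0,T]\times\R^3_\xi$. At $t=0$ we have $\F\lesssim\epsilon_0^2$. By Lemma \ref{source}(i) and \eqref{L2b}, uniformly in $\xi$,
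\[
|\hat N|_*^2\lesssim\D+\|f\|^4,\qquad|\P\hat N|_2\lesssim\|E\|\|f\|\lesssim\epsilon_0(1+t)^{-3}.
\]
Integrating \eqref{F} in time for fixed $\xi$, and using \eqref{L2a} and Young's inequality, we find
\begin{equation}\label{Lam}
\Lambda\lesssim\epsilon_0^2+\int_0^T\|f\|^4dt\le\epsilon_0^2+\delta^2\int_0^T\|f\|^2dt<\infty.
\end{equation}
Now use \eqref{split} for $u^\perp$, and split the frequencies of $\P u$ at $|\xi|=R^{-1/2}$. Since $r^2\ge1/(2R)$ above this threshold,
\begin{equation}\label{FS}
Y_k\lesssim R\,\D_k+\epsilon_0^2R^{-6}+\Lambda R^{-3/2-k}.
\end{equation}
By \eqref{Y0} and Lemma \ref{ode}, $Y_0\lesssim(\epsilon_0^2+\Lambda)(1+t)^{-3/2}$. Inserting this in \eqref{Lam} gives $\Lambda\lesssim\epsilon_0^2+\delta^2\Lambda$, with a constant depending only on $\gamma$. Since $\delta$ is small and $T$ is arbitrary,
\begin{equation}\label{dec0}
\Lambda\lesssim\epsilon_0^2,\qquad Y_0\lesssim\epsilon_0^2(1+t)^{-3/2}.
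\end{equation}

{\bf Step 2. Decay of $\nabla_x\fl$.}
By \eqref{dec0} and \eqref{gain} with $l=0$, we have $\|f\|_{2,0}^2\lesssim(1+t)^{-3/2}$. Multiply \eqref{G} by $r^2$ and note that
\[
r^2|(\hat N,\P u)|\le\eta r^4|\P u|_2^2+C_\eta|\hat N|_*^2.
\]
With Lemma \ref{source}(i) and \eqref{L2b}, this gives
\[
Y_1'+\lambda\D_1\lesssim\|N\|_*^2\lesssim(1+t)^{-1}\D+\epsilon_0^2(1+t)^{-6}.
\]
For $C_1$ large, \eqref{Y0} shows that $y=Y_1+C_1(1+t)^{-1}Y_0$ satisfies $y'+\lambda\D_1\lesssim\epsilon_0^2(1+t)^{-6}$. By \eqref{FS} and \eqref{dec0}, $y\lesssim R\,\D_1+\epsilon_0^2R^{-5/2}$ for $1\le R\le1+t$. Lemma \ref{ode} yields
\begin{equation}\label{dec1}
\|\nabla_x\fl\|^2\lesssim Y_1\lesssim\epsilon_0^2(1+t)^{-5/2}.
\end{equation}

{\bf Step 3. Decay of $\fh$.}
Let
\[
Y_*=\int_{|\xi|\le1}(\F-|\P u|_2^2)\,d\xi+\int_{|\xi|>1}(\F-\G)\,d\xi\approx\|\fh\|^2+\|E\|^2.
\]
For $|\xi|\le1$, subtract from \eqref{F} the identity
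\[
\partial_t|\P u|_2^2=-2|\xi|\Re(iVu^\perp,\P u)+2\Re(\hat N,\P u).
\]
For $|\xi|>1$, use \eqref{G}, where $r^2\ge\frac12$. We obtain $Y_*'+\lambda\D\lesssim\|\nabla_x\fl\|^2+\|N\|_*^2$, and the last term, being $\lesssim\delta^2\D$, is absorbed. Put
\[
y=W_{l_0}(\fh)+C_2Y_*,\qquad d=\|w^{l_0}\fh\|_\sigma^2+\|E\|^2,
\]
with $C_2$ large. By \eqref{Wl} and \eqref{dec1},
\[
y'+\lambda d\lesssim\nu_fy+\epsilon_0^2(1+t)^{-5/2}.
\]
For hard potentials $y\lesssim d$. For soft potentials, $w^{-2l_1}\le R^{-5/2}$ wherever $\vv^{-\gamma-2}\ge R^{1-p}$. So \eqref{L2a} with $l=l_0+l_1$ gives $y\lesssim R^{1-p}d+\epsilon_0^2R^{-5/2}$. In both cases Lemma \ref{ode} applies with $\varrho=1-p$ and $s=\frac32+p$. Together with \eqref{dec1}, it gives
\[
\E^h_{0,l_0}(t)\lesssim\epsilon_0^2(1+t)^{-3/2-p}.
\]

{\bf Step 4. Derivatives.}
For $t\ge1$, estimate \eqref{gain} on $[t-1,t]$ transfers this bound to $\E^h_{K,l_0}(t)$. For $t\le1$ we use \eqref{apriori}. Finally $\E_{K,l_0}\lesssim\E^h_{K,l_0}+Y_0$.
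\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf Step 1. Stability.}
Let $f,g$ be solutions, with $f$ admissible. Their difference $h=f-g$ satisfies
\[
\T_fh=B(h,\m+g),\qquad\partial_tE_h=-\nabla_x\Delta_x^{-1}\nabla_x\cdot j_h.
\]
The solution class is regular enough for the computation of Lemma \ref{energy} with $l=0$. By Lemma \ref{coll}(i) and Sobolev embedding in $x$,
\begin{equation}\label{stab}
\frac d{dt}\big(W_0(h)+\|E_h\|^2\big)\lesssim\Big(1+\|g\|_{2,3}^2+\sum_{|\alpha|\le2}\|\partial_x^\alpha g\|_\sigma^2\Big)\big(W_0(h)+\|E_h\|^2\big).
\end{equation}
Hence an admissible solution is the only solution with its data.

{\bf Step 2. Existence.}
Let $J_k$ be a mollifier in $x$ at scale $1/k$. Let $S_k$ be a smooth cutoff at $|v|\approx k$ followed by a mollifier in $v$ at scale $1/k$. The data
\[
f_0^k=J_k\big(\P f_0+(\I-\P)S_kf_0\big)
\]
are regular, converge to $f_0$ in $L^2$, and have the field $J_kE(0)$. The maps $f_0\mapsto f_0^k$ are bounded uniformly in $k$ for each $\|\cdot\|_{n,l}$ and for $Z_1$. So, if $\epsilon_*$ is small, these data launch global regular admissible solutions $f^k$. They satisfy \eqref{apriori} and Proposition \ref{rates} uniformly in $k$.

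By \eqref{prop} on unit intervals, $\int_0^T\|f^k\|_{\sigma,3,3}^2\lesssim1+T$. Then \eqref{stab} shows that $(f^k,E_{f^k})$ is a Cauchy sequence in $C([0,T];L^2)$ for each $T$. By Lemma \ref{coll}(i), the limit $f$ solves \eqref{eq}. By weak lower semicontinuity it is an admissible solution and satisfies \eqref{bound} and \eqref{decay}.

{\bf Step 3. Positivity.}
The function $G=\m+f$ satisfies $\T_fG=0$, and $\T_f$ acts on each component as a differential operator. The componentwise minimum $G^-=\min\{G,0\}$ satisfies $|G^-|\le|f|$. Test the equation with $e^{q\phi}G^-$. The computation of Lemma \ref{energy} gives $\frac d{dt}W_0(G^-)\lesssim W_0(G^-)$. So $G^-$ vanishes for all time if it vanishes initially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the approximation above, it suffices to prove \eqref{smooth} for regular solutions. The case $k=0$ is the second estimate in \eqref{apriori}. For time derivatives we use the non-divergence form
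\[
\Gamma_0(g,h)=\sum_{i,j}\big(\Phi^{ij}*(mg)\big)A_i^*A_j^*h-\sum_{i,j}\big(\Phi^{ij}*(mA_i^*A_j^*g)\big)h
\]
and the bound $|\Phi*(mg)|\lesssim w^3|g|_\loc$. With the Leibniz rule and Sobolev embedding, they give for all $l,l'\in\R$
\begin{gather*}
\|B(g,h)\|_{n,l-5}\lesssim\big(\|g\|_{n+4,l'}+\|E_g\|\big)\|h\|_{n+2,l},\\
\|Lh+qE_h\cdot v\,\m-v\cdot\nabla_xh\|_{n,l-5}\lesssim\|h\|_{n+2,l}+\|E_h\|.
\end{gather*}
Apply $\partial_t^k$ to \eqref{eq} and note that $\|\partial_t^{k+1}E\|\le\|\partial_t^kj_f\|$. Then \eqref{smooth} for the orders up to $k$ and all $K$ implies \eqref{smooth} for the order $k+1$ and all $K$. The remaining statements follow by Sobolev embedding.
\end{proof}

\section{Appendix}

\paragraph{Local solutions.}
The construction uses only Lemmas \ref{coll}, \ref{energy} and \ref{comm}.

\begin{Lem}\label{local}
There are $\delta_1,T_1\in(0,1)$, depending only on $\gamma$, with the following property. If all norms $\|f_0\|_{n,l}$ are finite and $\E_{3,3}(0)\le\delta_1^2$, then \eqref{eq} has a regular admissible solution on $[0,T_1]$.
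\end{Lem}

\begin{proof}
{\bf Step 1. The linear problem.}
Let $g$ be regular and admissible. We solve $\T_gh=S$, $h(0)=f_0$, where $S$ is continuous in time for every $\|\cdot\|_{n,l}$. Let $\mathcal V_l$ be the Hilbert space with squared norm $\int_0^{T_1}(\|w^lh\|^2+\|w^lh\|_\sigma^2)\,dt$.

We use Lions' lemma \cite[Chapter III]{L}. It states the following. Let $\mathcal V$ be a Hilbert space and $\mathcal C\subset\mathcal V$ a subspace with a stronger pre-Hilbert norm. Let $b$ be a bilinear form on $\mathcal V\times\mathcal C$, continuous in its first argument and coercive on $\mathcal C$. Then every continuous linear form on $\mathcal C$ equals $b(h,\cdot)$ for some $h\in\mathcal V$.

Take for $b(h,k)$ the weak form of $\T_gh$ tested with $e^{-Ct}e^{q\phi_g}w^{2l}k$, where $k$ is smooth, compactly supported and vanishes at $T_1$. For $C$ large, the proof of Lemma \ref{energy} shows that $b(k,k)\gtrsim\|k\|_{\mathcal V_l}^2+\|w^lk(0)\|^2$. So there is a weak solution in $\mathcal V_l$ for each $l$.

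A weak solution in $\mathcal V_l$ satisfies \eqref{en}, integrated in time, with the weight $w^{l-2}$. To see this, mollify the equation in $x$, which commutes with $\partial_t+v\cdot\nabla_x$. Test it with $e^{q\phi_g}w^{2l-4}$ times the mollified solution, integrate the transport term by parts, and pass to the limit using \eqref{Best}. Hence the solution is unique and lies in every $\mathcal V_l$.

The coefficients of $\T_g$ are smooth in $(x,v)$, and each of their derivatives is bounded by a power of $\vv$. So a difference quotient of $h$ in $x$ solves an equation of the same type, whose source is bounded in every norm $(\int\|w^l\cdot\|_*^2\,dt)^{1/2}$, uniformly in the step. Thus $\nabla_xh$ lies in every $\mathcal V_l$. The same argument then applies to difference quotients in $v$, whose source also contains $\nabla_xh$. Iterating, and using the equation for $\partial_th$, we find that $h$ is $C^1$ in time for every $\|\cdot\|_{n,l}$.

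{\bf Step 2. Iteration.}
Put $f^0=0$ and solve
\[
\T_{f^k}f^{k+1}=B(f^k,\m),\qquad f^{k+1}(0)=f_0.
\]
Each iterate satisfies the continuity equation, so its field is $C^1$ in $L^2$ and $\|\partial_tE_{f^{k+1}}\|\lesssim\|f^{k+1}\|$. We use the vector fields with $(a_1,a_2)=(1,t)$. By \eqref{key} and \eqref{Best},
\[
\|w^{l-n}Z^IB(f^k,\m)\|_*\lesssim\|f^k\|_{n,0}+\|E_{f^k}\|\qquad(|I|=n).
\]
Suppose that $f^k$ is admissible. Lemma \ref{energy}, followed by Lemma \ref{comm} for $n=1,2,3$, gives for every $l\ge0$
\[
\sup_{[0,T_1]}\big(\|f^{k+1}\|_{3,l}^2+\|E_{f^{k+1}}\|^2\big)+\int_0^{T_1}\|f^{k+1}\|_{\sigma,3,l}^2\,dt\le C_l\big(\E_{3,l}(0)+T_1\delta^2\big).
\]
Choose $\delta_1,T_1$ with $C_3(\delta_1^2+T_1\delta^2)\le\delta^2$. Then all iterates are admissible.

In the rest of the proof, constants may depend on $f_0$ but not on $k$. Let $n\ge4$, and suppose that $\sup\|f^k\|_{n-1,l}^2+\int\|f^k\|_{\sigma,n-1,l}^2$ is bounded in $k$ for every $l$. Since $\|f^{k+1}\|_{\sigma,2,l}\lesssim\|f^{k+1}\|_{3,l+3}\lesssim1$, Lemma \ref{comm} gives
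\[
y_n(f^{k+1})(t)+\int_0^td_n(f^{k+1})\lesssim1+\int_0^t\big(y_n(f^{k+1})+y_n(f^k)\big).
\]
Gronwall's inequality for $\max_{i\le k}y_n(f^i)$ extends the bound to the order $n$. So the iterates are bounded in every norm $\|\cdot\|_{n,l}$.

Finally, $h^k=f^{k+1}-f^k$ satisfies $\T_{f^k}h^k=B(h^{k-1},\m+f^k)$ and vanishes at $t=0$ for $k\ge1$. As in \eqref{stab}, $z_k=\|h^k\|^2+\|E_{h^k}\|^2$ obeys $z_k(t)\le C\int_0^tz_{k-1}$, so $z_k\le C^{k+1}/k!$. The iterates therefore converge in $L^2$, and by interpolation in every $\|\cdot\|_{n,l}$, uniformly in time. The limit is a regular admissible solution.
\end{proof}

\end{document}
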